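\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Err}{\mathrm{Err}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hypo}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{\bf Random walk approximation of BSDEs\\ with arbitrary terminal condition}
\author{Claude}
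\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
We quantify the Donsker-type theorem of Briand, Delyon and M\'emin for Lipschitz BSDEs whose terminal condition is any random variable with a moment of order $q>1$. Whenever the random walk is embedded in the Brownian filtration, the error on $(Y,Z)$ is equivalent to the error on the terminal condition, up to the errors on the generator and on $B_T$. We then find an asymptotically optimal embedding. With $n$ steps, the least mean square error on $B_T$ is $\frac Tn(\frac16\log n+O(1))$, whereas Skorohod's embedding gives the order $n^{-1/2}$. This yields an error bound for every polynomially bounded Borel functional of a possibly degenerate diffusion, in terms of its averaged modulus of continuity in the Skorohod metric. For digital and barrier terminal conditions we obtain the optimal exponent.
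\end{abstract}

{\bf Keywords:} Backward stochastic differential equations, random walk approximation, irregular path-dependent terminal condition, martingale embedding, rate of convergence

\medskip
{\bf MSC codes:} 65C30, 60H10, 60G50, 60F17

\section{Introduction}

Fix $T>0$ and a one-dimensional Brownian motion $B$, and denote its augmented filtration by $(\cF_t)$. We study the backward stochastic differential equation (BSDE)
\begin{align}\label{BSDE}
Y_t=\xi+\int_t^T f(s,Y_s,Z_s)\,ds-\int_t^T Z_s\,dB_s,\qquad 0\le t\le T .
\end{align}
Here $Y$ and $Z$ take values in $\R^\ell$, the generator $f$ may be random and is Lipschitz in $(y,z)$, and $\xi$ is any element of $L_q(\cF_T)$ with $q>1$. Briand, Delyon and M\'emin \cite{BDM01,BDM02} replaced $B$ by the random walk
\[
B^n_t=\sqrt h\sum_{k\le t/h}\ep_k,\qquad h=T/n,
\]
built from independent symmetric signs $\ep_k$. Equation \eqref{BSDE} then becomes
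\begin{align}\label{scheme}
Y^n_k=Y^n_{k+1}+hf^n_k(Y^n_k,Z^n_k)-\sqrt h\,Z^n_k\ep_{k+1},\quad 0\le k<n,\qquad Y^n_n=\xi^n .
\end{align}
They proved convergence for square integrable terminal conditions. Their argument relies on convergence of filtrations and gives no rate.

The first rate is due to Geiss, Labart and Luoto \cite{GLL1}. For $\xi=g(B_T)$ with $g$ locally $\alpha$-H\"older, they used Skorohod's embedding to obtain the order $h^{\alpha/4}$ in $L_2$. Forward diffusions are treated in \cite{GLL2} under additional smoothness. Briand, Geiss, Geiss and Labart \cite{BGGL} reached $h^{\alpha/2}$ for the Wasserstein distance between the marginal laws, and mean field equations are studied in \cite{DGGLN}. These results depend on the Markovian structure and on the continuity of $g$. For a general path-dependent terminal condition, the question of the rate is regarded as out of reach in \cite{BGGL} and is stated as open in \cite{DGGLN}.

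Schemes with Gaussian increments are better understood, see \cite{BT04,Z04} and, for irregular terminal conditions, \cite{GM10,GGG}. For a random walk one must also choose a coupling with $B$. Skorohod's embedding respects the flow of information, but its accuracy is limited to the exponent $1/4$, see \cite{Kiefer}. Accordingly, Kifer \cite{Kifer} obtained $n^{-1/4}(\log n)^{3/4}$ for game options with Lipschitz path-dependent pay-offs. The coupling of Koml\'os, Major and Tusn\'ady \cite{KMT} has the exponent $1/2$, but it looks into the future.

We address the question in the generality in which it was asked, and prove three results.
\begin{itemize}
\item For every embedding of the walk in the filtration of $B$, and with no regularity of $\xi$ or $\xi^n$, the error on $(Y,Z)$ is at least the error on $\xi$ and at most a constant times the sum of the errors on $\xi$, on $f$ and on $B_T$ (Theorem \ref{thm-stab}).
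\item The smallest value of $\E|B^n_T-B_T|^2$ over all embeddings is $\frac h6\log n+O(h)$, and an explicit embedding achieves this (Theorem \ref{thm-emb}).
\item Let $\xi=G(X)$, where $X$ solves a Lipschitz SDE and $G$ is Borel and polynomially bounded. Up to a constant, the error is at most $\sqrt{h\log n}$ plus the mean oscillation of $G$ on Skorohod balls of radius $n^{-\gamma}$, for any $\gamma<1/2$ (Theorem \ref{thm-rate}).
\end{itemize}
For example, digital and barrier conditions give $|Y^n_0-Y_0|=O(n^{-\beta})$ for all $\beta<1/2$, and the threshold $1/2$ cannot be raised. We know of no earlier rate for \eqref{scheme} with a nonlinear generator and a discontinuous terminal condition.

No PDE and no regularity of $Z$ is used. Because $\ep_k^2=1$, a quadratic interpolation turns \eqref{scheme} into an exact backward equation driven by $B$, and the problem becomes one of stability. To get past the exponent $1/4$ we adjust the speed of the embedded walk so that it finishes by time $T$. Embedding by means of a stochastic integral on a fixed interval goes back to Bass \cite{Bass}. Eldan, Mikulincer and Zhai \cite{EMZ} used that idea to get the order $\sqrt{\log n/n}$ in the central limit theorem. They run all summands simultaneously, whereas a BSDE needs them one after another. Our rule for the speed is analogous to the rule for tracking a martingale under a terminal constraint in \cite{BSV}. Averaged moduli of continuity are classical in normal approximation \cite{BR}, and the passage from strong errors to discontinuous functionals follows the idea of \cite{Avi}.

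The method needs one-dimensional noise, although $X$ and $Y$ may have any dimension. In Theorem \ref{thm-rate} any dependence of the coefficients on time must be Lipschitz, while \cite{GLL1,BGGL} allow H\"older continuity. For the marginal laws in the Markovian H\"older case, the bound of \cite{BGGL} is better than ours by a logarithmic factor.

Section \ref{sec-prel} defines embeddings and gives the continuous-time representation of $(Y^n,Z^n)$. The main results are in Section \ref{sec-main}, and Section \ref{sec-ex} applies them to examples. Section \ref{sec-emb} contains the estimates for embeddings and for the forward scheme. Two a priori bounds are proved in the appendix.

\section{Preliminaries}\label{sec-prel}

{\bf Notation:}
\begin{itemize}
\item $n\ge2$, $t_k:=kh$, $\delta_n:=\sqrt{h\log n}$ and $\cG_k:=\sigma(\ep_1,\dots,\ep_k)$.
\item $\|\cdot\|_p$ is the norm of $L_p(\PP)$. For processes we write $\|y\|_{S_p}:=\|\sup_{t\le T}|y_t|\|_p$ and $\|z\|_{H_p}:=\|(\int_0^T|z_t|^2dt)^{1/2}\|_p$.
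\item $\zeta$ is the exit time of a Brownian motion from $(-1,1)$. It has moments of all orders, $\E\zeta=1$ and $\Var\zeta=2/3$.
\item BDG stands for the Burkholder--Davis--Gundy inequalities, in discrete or continuous time, combined with Doob's inequality. Constants $c,C>0$ may change from line to line and never depend on $n$.
\end{itemize}

\begin{hypo}\label{hypo}
Let $q>1$ and $L,K>0$.
\begin{itemize}
\item $\xi$ is $\cF_T$-measurable and $f(\cdot,y,z)$ is progressively measurable. Likewise, $\xi^n$ is $\cG_n$-measurable and $f^n_k(y,z)$ is $\cG_k$-measurable.
\item Each of the maps $g=f(t,\cdot,\cdot)$ and $g=f^n_k$ satisfies
\begin{align}\label{lip}
|g(y,z)-g(y',z')|\le L(|y-y'|+|z-z'|).
\end{align}
\item $\|\xi\|_q+\|\xi^n\|_q+\big\|\int_0^T|f(t,0,0)|\,dt\big\|_q+\big\|\max_k|f^n_k(0,0)|\big\|_q\le K$.
\end{itemize}
\end{hypo}

By \cite[Proposition 3.2 and Theorem 4.2]{BDHPS}, equation \eqref{BSDE} has a unique solution in $S_q\times H_q$, and
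\begin{align}\label{apriori}
\|Y\|_{S_q}+\|Z\|_{H_q}\le C(T,L,q)K .
\end{align}
If $Lh<1$, then \eqref{scheme} has a unique $(\cG_k)$-adapted solution: $Z^n_k=h^{-1/2}\E[Y^n_{k+1}\ep_{k+1}|\cG_k]$, and $Y^n_k$ is the fixed point of a contraction.

\subsection{Embeddings}

\begin{defi}\label{def-emb}
An \emph{embedding} consists of $(\cF_t)$-stopping times $0=\tau_0\le\dots\le\tau_n=T$ and random variables $\ep_k\in\{-1,1\}$ such that $\ep_k$ is $\cF_{\tau_k}$-measurable and $\E[\ep_k|\cF_{\tau_{k-1}}]=0$.
\end{defi}

The $\ep_k$ are then independent symmetric signs. We define the continuous martingale $M$ and the \emph{speed} $\phi$ by
\[
M_t:=\E[B^n_T|\cF_t]=\int_0^t\phi_s\,dB_s .
\]
For $t\in(\tau_k,\tau_{k+1}]$ we put $k(t):=k$ and $U_t:=M_t-M_{\tau_k}$. We also set
\[
\zeta_{k+1}:=\frac1h\int_{\tau_k}^{\tau_{k+1}}\phi_t^2\,dt,\qquad
\Theta:=\int_0^T\phi_t^2\,dt,\qquad
D:=\Big(\int_0^T(\phi_t-1)^2dt\Big)^{1/2}.
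\]
The Cauchy--Schwarz inequality gives
\begin{align}\label{phi2}
\int_0^T|\phi_t^2-1|\,dt\le D(\sqrt\Theta+\sqrt T).
\end{align}

\begin{lemme}\label{lem-basic}
Every embedding has the following properties.
\begin{enumerate}[(i)]
\item $M_{\tau_k}=B^n_{t_k}$, $\tau_k<\tau_{k+1}$ and $|U_t|\le\sqrt h$.
\item $\zeta_{k+1}$ is independent of $\cF_{\tau_k}$ and has the law of $\zeta$.
\item For $r\ge2$, with constants depending only on $r$ and $T$,
\[
\|\Theta-T\|_r\le C\sqrt h,\qquad c\|D\|_r\le\|B^n_T-B_T\|_r\le C\|D\|_r,\qquad \|B^n_T-B_T\|_r\ge c\sqrt h .
\]
\end{enumerate}
\end{lemme}

\begin{proof}
By optional sampling, $M_{\tau_k}=B^n_{t_k}$ and $M_\tau-M_{\tau_k}=\sqrt h\,\E[\ep_{k+1}|\cF_\tau]$ for stopping times $\tau\in[\tau_k,\tau_{k+1}]$. This gives (i).

By the Dambis--Dubins--Schwarz theorem, $M-M_{\tau_k}$ on $[\tau_k,\tau_{k+1}]$ is a time change of a Brownian motion independent of $\cF_{\tau_k}$. As a martingale with values in $[-\sqrt h,\sqrt h]$, it stays constant after reaching an end point, and it does reach one. Its total quadratic variation is therefore the exit time of that Brownian motion from $(-\sqrt h,\sqrt h)$. This is (ii).

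The first two claims of (iii) follow from BDG, since $\Theta-T=h\sum_k(\zeta_k-1)$ and $B^n_T-B_T=\int_0^T(\phi-1)\,dB$. The last one holds because $B^n_T\in\sqrt h\,\mathbb Z$, while $\mathrm{dist}(B_T,\sqrt h\,\mathbb Z)\ge\sqrt h/4$ with a probability bounded away from zero.
\end{proof}

We now describe the embedding that we shall use. Let $\Pi\subseteq\{t_1,\dots,t_n\}$ be a set of \emph{deadlines} containing $T$. For $k<n$ let $T_k$ be the first deadline strictly after $t_k$, and let $j_k:=(T_k-t_k)/h$ be the number of steps left until then. Starting from $\tau_0=0$, put
\begin{align}\label{deadline}
\theta_{k+1}:=\inf\Big\{t>\tau_k:\ \Big|\int_{\tau_k}^t\frac{dB_s}{\sqrt{T_k-s}}\Big|=\frac1{\sqrt{j_k}}\Big\},\qquad
\tau_{k+1}:=\begin{cases}\theta_{k+1}&\text{if }j_k\ge2,\\ T_k&\text{if }j_k=1,\end{cases}
\end{align}
and let $\ep_{k+1}$ be the sign of the integral at time $\theta_{k+1}$. The quadratic variation of the integral diverges at $T_k$, so $\theta_{k+1}<T_k$ almost surely. The stopped integral is a bounded martingale. Hence \eqref{deadline} is an embedding, and $\tau_k=t_k$ whenever $t_k\in\Pi$. Its speed is
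\begin{align}\label{speed}
\phi_t=\sqrt{\frac{T_k-t_k}{T_k-t}}\ \text{ on }(\tau_k,\theta_{k+1}],\qquad \phi_t=0\ \text{ on }(\theta_{k+1},\tau_{k+1}].
\end{align}
Thus the walk accelerates when it is late and slows down when it is early.

\subsection{A representation for \texorpdfstring{$(Y^n,Z^n)$}{(Yn,Zn)}}

\begin{lemme}\label{lem-rep}
Consider any embedding and put $F_k:=f^n_k(Y^n_k,Z^n_k)$. Let $\hat Y_0:=Y^n_0$ and, for $t\in(\tau_k,\tau_{k+1}]$,
\[
\hat Y_t:=Y^n_k+Z^n_kU_t-F_kU_t^2,\qquad \hat Z_t:=(Z^n_k-2F_kU_t)\phi_t .
\]
Then $\hat Y$ is continuous and adapted, $\hat Y_{\tau_k}=Y^n_k$ for all $k$, and
\begin{align}\label{rep}
\hat Y_t=\xi^n+\int_t^T\phi_s^2F_{k(s)}\,ds-\int_t^T\hat Z_s\,dB_s .
\end{align}
Moreover, on $(\tau_k,\tau_{k+1}]$,
\begin{align}\label{rep-err}
|\hat Y_t-Y^n_k|\le\sqrt h|Z^n_k|+h|F_k|,\qquad |\hat Z_t-\phi_tZ^n_k|\le2\sqrt h|\phi_t||F_k| .
\end{align}
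\end{lemme}

\begin{proof}
We have $U_{\tau_{k+1}}=\sqrt h\,\ep_{k+1}$ and $U_{\tau_{k+1}}^2=h$. So $\hat Y_{\tau_{k+1}}=Y^n_{k+1}$ by \eqref{scheme}, and $\hat Y$ is continuous. The coefficients $Y^n_k,Z^n_k,F_k$ are $\cF_{\tau_k}$-measurable. It\^o's formula therefore gives $d\hat Y_t=\hat Z_t\,dB_t-F_k\phi_t^2\,dt$ on each interval, which is \eqref{rep}. Finally, \eqref{rep-err} follows from $|U_t|\le\sqrt h$.
\end{proof}

\section{Main results}\label{sec-main}

The martingale part of \eqref{scheme} is $\int\phi_tZ^n_{k(t)}\,dB_t$. We therefore measure the error by
\[
\Err_p:=\Big\|\max_{0\le k\le n}|Y^n_k-Y_{\tau_k}|\Big\|_p+\big\|\phi Z^n_{k(\cdot)}-Z\big\|_{H_p}.
\]
In particular $|Y^n_0-Y_0|\le\Err_p$. The error on the generator is
\[
R^n:=\int_0^T\big|f^n_{k(t)}(Y_t,Z_t)-f(t,Y_t,Z_t)\big|\,dt .
\]
It vanishes if $f$ is a deterministic function of $(y,z)$ and $f^n_k=f$.

\begin{thm}\label{thm-stab}
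Let Assumption \ref{hypo} hold, let $1<p<q$ and put $r:=2pq/(q-p)$. There are $n_0$ and $C$, depending only on $T,L,p,q$, such that for $n\ge n_0$ and every embedding,
\[
\|\xi^n-\xi\|_p\ \le\ \Err_p\ \le\ C\big(\|\xi^n-\xi\|_p+\|R^n\|_p+K\|B^n_T-B_T\|_r\big).
\]
\end{thm}

\begin{thm}\label{thm-emb}
There is an absolute constant $C$ with the following properties.
\begin{enumerate}[(i)]
\item Every embedding satisfies $\E|B^n_T-B_T|^2\ge h\big(\frac16\log n-C\big)$.
\item The embedding \eqref{deadline} with $\Pi=\{T\}$ satisfies $\E|B^n_T-B_T|^2\le h\big(\frac16\log n+C\big)$. It also satisfies $\|B^n_T-B_T\|_r\le C(r)\delta_n$ for every $r<\infty$.
\end{enumerate}
\end{thm}

\begin{rem}
Let $f^n_k=f$ be a deterministic function of $(y,z)$ and use the embedding in (ii). The two theorems give
\[
\|\xi^n-\xi\|_p\le\Err_p\le C\big(\|\xi^n-\xi\|_p+K\delta_n\big).
\]
So for any sequence $a_n\ge\delta_n$ and with $K$ fixed, $\Err_p=O(a_n)$ if and only if $\|\xi^n-\xi\|_p=O(a_n)$. With $q=2$ and $p<2$ this covers all square integrable terminal conditions. For $\xi^n=\E[\xi|\cG_n]$, the error on $\xi$ is at most twice the $L_p$-distance from $\xi$ to the functions of the walk. Up to a constant and the term $\delta_n$, no process built from the same $n$ signs is then more accurate than the solution of \eqref{scheme}.
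\end{rem}

For the third result we consider a forward equation and its random walk scheme,
\begin{align}\label{SDE}
X_t=x_0+\int_0^tb(X_s)\,ds+\int_0^t\sigma(X_s)\,dB_s,\qquad
X^n_{k+1}=X^n_k+hb(X^n_k)+\sqrt h\,\sigma(X^n_k)\ep_{k+1},
\end{align}
with $X^n_0=x_0\in\R^\nu$. Time may be one of the components of $X$. We identify $X^n$ with the path $t\mapsto X^n_{\lfloor t/h\rfloor}$ in the space $\mathbb D$ of c\`adl\`ag maps $[0,T]\to\R^\nu$.

\begin{hypo}\label{hypo2}\hfill
\begin{itemize}
\item $b,\sigma:\R^\nu\to\R^\nu$ and $\bar f:\R^\nu\times\R^\ell\times\R^\ell\to\R^\ell$ are Lipschitz.
\item $G:\mathbb D\to\R^\ell$ is Borel, and $|G(x)|$ is bounded by a polynomial in $\|x\|_\infty$.
\item $\xi=G(X)$, $\xi^n=G(X^n)$, $f(t,\cdot)=\bar f(X_t,\cdot)$ and $f^n_k=\bar f(X^n_k,\cdot)$.
\end{itemize}
\end{hypo}

Fix a finite, possibly empty, set $S\subset(0,T]$ of observation dates. On $\mathbb D$ we use the Skorohod metric, strengthened by the values at these dates:
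\[
d(x,x'):=\inf_\lambda\max\big\{\|\lambda-\mathrm{id}\|_\infty,\ \|x-x'\circ\lambda\|_\infty\big\}+\sum_{s\in S}|x(s)-x'(s)| .
\]
Here $\lambda$ runs over the increasing homeomorphisms of $[0,T]$. The averaged modulus of continuity of $G$ is
\[
\omega_p(\rho):=\|\osc_\rho G(X)\|_p,\qquad\text{where}\quad \osc_\rho G(x):=\sup\{|G(x')-G(x'')|:\ d(x,x')<\rho,\ d(x,x'')<\rho\}.
\]
The map $\osc_\rho G$ is lower semicontinuous for the uniform norm, so $\osc_\rho G(X)$ is measurable. For bounded $G$ we have $\omega_p(0+)=0$ exactly when $G$ is almost surely continuous at $X$. This is the usual hypothesis of the invariance principle.

\begin{thm}\label{thm-rate}
Let Assumption \ref{hypo2} hold, and let $p>1$ and $0<\gamma<1/2$. Use the embedding \eqref{deadline} with the deadlines $T$ and $h\lfloor s/h\rfloor$, $s\in S$. Then for sufficiently large $n$,
\begin{align}\label{rate}
\Err_p+\Big\|\int_0^T|Z^n_{k(t)}-Z_t|\,dt\Big\|_p\le C\big(\omega_p(n^{-\gamma})+\delta_n\big).
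\end{align}
If, for some $\alpha\in(0,1]$ and $C_G,p_0\ge0$,
\begin{align}\label{holder}
|G(x)-G(x')|\le C_G(1+\|x\|_\infty+\|x'\|_\infty)^{p_0}\,d(x,x')^\alpha ,
\end{align}
then the right-hand side of \eqref{rate} can be replaced by $C\delta_n^\alpha$. Both bounds also hold for $\max_k\mathcal W_p(Y^n_k,Y_{t_k})$, where $\mathcal W_p$ is the Wasserstein distance between the laws.
\end{thm}

Theorem \ref{thm-emb} is proved in Section \ref{sec-emb}. We prove the other two here.

\begin{proof}[Proof of Theorem \ref{thm-stab}]
The lower bound is the term $k=n$ of the maximum. For the upper bound we compare \eqref{rep} with \eqref{BSDE}. The speed is in general bounded neither from above nor away from zero, so we need the following inequality.

\begin{lemme}\label{lem-point}
If $g$ satisfies \eqref{lip}, then for all $a\in\R$ and $y,y',z,z'\in\R^\ell$,
\[
|a^2g(y',z')-g(y,z)|\le La^2|y'-y|+L|a||az'-z|+|a^2-1||g(y,0)|+5L|a-1||z| .
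\]
\end{lemme}

\begin{proof}[Proof of Lemma \ref{lem-point}]
Put $\tilde g:=g(y,\cdot)-g(y,0)$. The difference to be estimated equals
\[
a^2[g(y',z')-g(y,z')]+(a^2-1)g(y,0)+[a^2\tilde g(z')-\tilde g(z)] .
\]
For $a=0$ the last bracket has norm at most $L|z|$, and we are done. For $a\ne0$ we have $|a^2\tilde g(z')-a^2\tilde g(z/a)|\le L|a||az'-z|$ and
\[
|a^2\tilde g(z/a)-\tilde g(z)|\le L|z|\min\big\{|a|+1,\ |a-1|(|a|+|a+1|)\big\}.
\]
The first entry of the minimum is at most $3|a-1|$ if $|a-1|\ge1$. The second is at most $5|a-1|$ if $|a-1|\le1$.
\end{proof}

{\bf Step 1: a priori bounds.} For any $(\cG_k)$-adapted sequence $(a_k)$ we have $\int_0^Ta_{k(t)}\phi_t\,dB_t=\sqrt h\sum_ka_k\ep_{k+1}$. Applying BDG to both sides gives
\[
\|\phi\,a_{k(\cdot)}\|_{H_q}\le C\Big\|\Big(h\sum_k|a_k|^2\Big)^{1/2}\Big\|_q .
\]
We take $a_k:=|Z^n_k|+|F_k|$ and define
\[
W:=\sup_t|Y_t|+\sup_t|\hat Y_t|+\max_k|f^n_k(0,0)|+\Big(\int_0^T|Z_t|^2dt\Big)^{1/2}+\Big(\int_0^T\phi_t^2a_{k(t)}^2\,dt\Big)^{1/2}.
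\]
Since $|F_k|\le|f^n_k(0,0)|+L|Y^n_k|+L|Z^n_k|$, it follows from \eqref{apriori}, \eqref{rep-err} and Lemma \ref{lem-discrete} that
\begin{align}\label{W}
\|W\|_q\le CK .
\end{align}

{\bf Step 2: the equation for the difference.} Put $y:=\hat Y-Y$ and $z:=\hat Z-Z$. Then $\sup_t|y_t|+(\int_0^T|z_t|^2dt)^{1/2}\le CW$, and Lemma \ref{lem-rep} gives
\[
y_t=\xi^n-\xi+\int_t^T\psi_s\,ds-\int_t^Tz_s\,dB_s,\qquad \psi_t:=\phi_t^2F_{k(t)}-f(t,Y_t,Z_t).
\]
We apply Lemma \ref{lem-point} with $g=f^n_{k(t)}$ and $a=\phi_t$ at the points $(Y^n_{k(t)},Z^n_{k(t)})$ and $(Y_t,Z_t)$. Together with \eqref{rep-err} this yields
\begin{align}\label{psi}
|\psi_t|\le L\phi_t^2|y_t|+L|\phi_t||z_t|+\chi_t,
\end{align}
where
\[
\chi_t:=|f^n_{k(t)}(Y_t,Z_t)-f(t,Y_t,Z_t)|+C\sqrt h\,\phi_t^2a_{k(t)}+|\phi_t^2-1||f^n_{k(t)}(Y_t,0)|+5L|\phi_t-1||Z_t| .
\]
By the Cauchy--Schwarz inequality and \eqref{phi2},
\[
\int_0^T\chi_t\,dt\le R^n+CW(1+\sqrt\Theta)(\sqrt h+D).
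\]
Note that $\frac1p=\frac1q+\frac1r+\frac1r$ and $r>2$. H\"older's inequality, \eqref{W} and Lemma \ref{lem-basic}(iii) give
\begin{align}\label{chi}
\Big\|\int_0^T\chi_t\,dt\Big\|_p\le\|R^n\|_p+CK\|B^n_T-B_T\|_r .
\end{align}

{\bf Step 3: stability.} Let $\beta_t:=|\phi_t|\ind_{\{\int_0^t\phi_s^2ds\le2T\}}$, so that $\int_0^T\beta_t^2\,dt\le2T$. We can replace $|\phi_t|$ by $\beta_t$ in the first two terms of \eqref{psi} if we add to $\chi_t$ the term
\[
\chi'_t:=L(\phi_t^2|y_t|+|\phi_t||z_t|)\ind_{\{\int_0^t\phi_s^2ds>2T\}} .
\]
It satisfies
\[
\int_0^T\chi'_t\,dt\le CW(1+\Theta)\ind_{\{\Theta>2T\}}\le CW(1+\Theta)|\Theta-T| .
\]
By the same H\"older inequality, the $L_p$-norm of this integral is at most $CK\sqrt h$. Now Lemma \ref{lem-cont}, \eqref{chi} and the last inequality of Lemma \ref{lem-basic}(iii) imply
\[
\|y\|_{S_p}+\|z\|_{H_p}\le C\big(\|\xi^n-\xi\|_p+\|R^n\|_p+K\|B^n_T-B_T\|_r\big).
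\]
Finally, $y_{\tau_k}=Y^n_k-Y_{\tau_k}$, and $\|\hat Z-\phi Z^n_{k(\cdot)}\|_{H_p}\le2\sqrt h\|W\|_p$ by \eqref{rep-err}. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rate}]
The number of deadlines is bounded in $n$. By Proposition \ref{prop-forward} below, the random variables
\begin{align}\label{Xi}
\Xi:=\max_{0\le k\le n}|X^n_k-X_{\tau_k}|+\sup_{0<t\le T}|X^n_{k(t)}-X_t|
\end{align}
and $\max_k|\tau_k-t_k|$ are $O(\delta_n)$ in every $L_r$. In particular, Assumption \ref{hypo} holds with $q=2p$ and with $K$ independent of $n$. Moreover $\|R^n\|_p\le C\|\Xi\|_p\le C\delta_n$. Proposition \ref{prop-emb} gives $\|B^n_T-B_T\|_r\le C\delta_n$. Hence Theorem \ref{thm-stab} implies
\begin{align}\label{reduce}
\Err_p\le C\big(\|G(X^n)-G(X)\|_p+\delta_n\big).
\end{align}

Let $\lambda$ be piecewise linear with $\lambda(t_k)=\tau_k$. Then $\|X^n-X\circ\lambda\|_\infty\le\Xi$. For $s\in S$ the time $s':=h\lfloor s/h\rfloor$ is a deadline, so $|X^n(s)-X_s|\le\Xi+|X_{s'}-X_s|$. It follows that
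\begin{align}\label{dist}
\|d(X^n,X)\|_r\le C(r)\delta_n\qquad\text{for all }r<\infty .
\end{align}
Under \eqref{holder} this gives $\|G(X^n)-G(X)\|_p\le C\delta_n^\alpha$. In general,
\[
|G(X^n)-G(X)|\le\osc_{n^{-\gamma}}G(X)+\big(|G(X^n)|+|G(X)|\big)\ind_{\{d(X^n,X)\ge n^{-\gamma}\}} .
\]
By \eqref{dist}, the probability of the last event decays faster than any power of $n$. So the second term is $O(\delta_n)$ in $L_p$, and both bounds for $\Err_p$ follow from \eqref{reduce}.

To remove $\phi$ from the error on $Z$, put $e_k:=\int_{\tau_k}^{\tau_{k+1}}(\phi_t-1)^2dt$. Two applications of the Cauchy--Schwarz inequality give
\[
\int_0^T|Z^n_{k(t)}||\phi_t-1|\,dt\le\Big(h\sum_k|Z^n_k|^2\Big)^{1/2}\Big(\sum_k\frac{\tau_{k+1}-\tau_k}h\,e_k\Big)^{1/2}.
\]
This is $O(\delta_n)$ in $L_p$ by Lemma \ref{lem-discrete} and Proposition \ref{prop-emb}.

For the last assertion, fix $k\ge1$ and add $t_k$ to the deadlines. This does not change the law of $Y^n_k$. The estimates above hold with constants independent of $k$, and now $\tau_k=t_k$.
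\end{proof}

\section{Examples}\label{sec-ex}

In this section $\ell=1$ and we use the embedding of Theorem \ref{thm-rate}. The upper bounds hold for every Lipschitz generator $\bar f$. The lower bounds use $\bar f=0$ and do not depend on the coupling.

\subsection{Case of digital and barrier conditions}

Let $G=g\,\ind_{\{\Phi\ge0\}}$, where $g$ is bounded and $g,\Phi$ are Lipschitz for $d$. Assume that $\PP(|\Phi(X)|\le\rho)\le C\rho$ for all $\rho>0$. For $X=B$ and $a>0$, this covers
\[
\Phi(x)=x(T)-a,\qquad \Phi(x)=a-\sup_tx(t),\qquad \Phi(x)=a-\max_{s\in S}x(s).
\]
We have $\osc_\rho G\le C\rho+C\ind_{\{|\Phi|\le C\rho\}}$, so $\omega_p(\rho)\le C\rho^{1/p}$ for $\rho\le1$. Theorem \ref{thm-rate} gives, for all $\beta<1/2$ and $p>1$,
\begin{align}\label{digital}
\Err_p=O(n^{-\beta/p}),\qquad |Y^n_0-Y_0|=O(n^{-\beta}).
\end{align}
The second bound follows from the first by taking $p$ close to $1$.

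Neither exponent can be improved. For $X=B$, $G(x)=\ind_{\{x(T)\ge0\}}$ and even $n$,
\[
\|\xi^n-\xi\|_p^p\ge Y^n_0-Y_0=\tfrac12\PP(B^n_T=0)\sim(2\pi n)^{-1/2}.
\]

\subsection{Case of H\"older conditions}

The terminal value, the values at dates in $S$, and the supremum and infimum of each component are Lipschitz for $d$. Time integrals of Lipschitz functions of $X$ can be added as components of $X$, since \eqref{SDE} may be degenerate. An $\alpha$-H\"older function of these quantities, such as a lookback or Asian pay-off, therefore has $\Err_p=O((\log n/n)^{\alpha/2})$.

The exponent is optimal on this class. For $X=B$, the functional $G(x)=\mathrm{dist}(x(T),\sqrt h\,\mathbb Z)^\alpha$ has H\"older constant $1$ and gives $Y^n_0=0$ and $Y_0\ge ch^{\alpha/2}$. For $\xi=B_T$, Theorem \ref{thm-emb}(i) shows that no embedding removes the logarithm from $\Err_2$.

A particular function can do better than its H\"older exponent suggests. For $\xi=\sqrt{|B_T|}$, the simulations in \cite{GLL1} showed faster convergence than the bound proved there. In this case $\osc_\rho G(x)\le C\min\{\sqrt\rho,\ \rho|x(T)|^{-1/2}\}$. Hence $\omega_2(\rho)\le C\rho\sqrt{\log(1/\rho)}$ for small $\rho$, and $\Err_2=O(n^{-\beta})$ for all $\beta<1/2$.

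\subsection{Case of a random terminal time}

Here the generator is discontinuous in the path as well. Convergence of random walk schemes with a random terminal time is studied in \cite{Toldo}. Let $a>0$, and let $g(t,x)$ and $\bar f(y,z)$ be Lipschitz. Put
\[
\eta_a:=\inf\{t:B_t\ge a\}\wedge T,\qquad \kappa:=\min\{k:B^n_{t_k}\ge a\}\wedge n,
\]
and take
\[
\xi=g(\eta_a,B_{\eta_a}),\quad f(t,\cdot)=\ind_{\{t\le\eta_a\}}\bar f,\qquad \xi^n=g(t_\kappa,B^n_{t_\kappa}),\quad f^n_k=\ind_{\{k<\kappa\}}\bar f .
\]
We claim that \eqref{digital} holds again.

Let $\rho=n^{-\gamma}<a$ with $\gamma<1/2$, and define $\Xi$ by \eqref{Xi} for $X_t=(t,B_t)$. The probability of $\{\Xi\ge\rho\}$ decays faster than any power of $n$. On the complement, both $\tau_\kappa$ and $\eta_a$ lie in $I:=[\eta_{a-\rho},\eta_{a+\rho}]$. There we have
\[
|\xi^n-\xi|\le C\Big(\rho+|I|+\sup_{s,t\in I}|B_t-B_s|\Big),\qquad R^n\le|I|^{1/2}\Big(\int_0^T|\bar f(Y_t,Z_t)|^2dt\Big)^{1/2}.
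\]
The strong Markov property gives $\PP(|I|>s)\le2\rho/\sqrt s$. Since $|I|\le T$, we get $\E|I|^{p'/2}\le C\rho$ for every $p'>1$. By BDG, H\"older's inequality and \eqref{apriori}, it follows that $\|\xi^n-\xi\|_p+\|R^n\|_p\le C\rho^{1/p'}$ for every $p'>p$. Theorems \ref{thm-stab} and \ref{thm-emb} prove the claim.

\subsection{Case of the local time}

Theorem \ref{thm-stab} also applies when no modulus of continuity is available. Let $\Lambda^x$ be the local time of $B$ at level $x$ and time $T$, and let $\Lambda_n:=\sqrt h\,\#\{k<n:B^n_{t_k}=0\}$. With $\sgn0=0$, Tanaka's formula and its discrete version give
\[
\Lambda_n-\Lambda^0=|B^n_T|-|B_T|-\int_0^T\big(\phi_t\sgn B^n_{t_{k(t)}}-\sgn B_t\big)\,dB_t .
\]
Define $\Xi$ by \eqref{Xi} for $X=B$. The two signs agree unless $|B_t|\le\Xi$. So the quadratic variation of the integral is at most $2D^2+16\,\Xi\sup_x\Lambda^x$. The supremum has moments of all orders \cite[Chapter XI]{RY}. For Lipschitz $g$ and $\bar f(y,z)$, the data $\xi=g(\Lambda^0)$ and $\xi^n=g(\Lambda_n)$ therefore satisfy $\Err_p=O(\delta_n^{1/2})$.

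\section{Some properties of embeddings and of the forward scheme}\label{sec-emb}

\subsection{The embedding with deadlines}

\begin{prop}\label{prop-emb}
Consider the embedding \eqref{deadline} with $m$ deadlines, and put $e_k:=\int_{\tau_k}^{\tau_{k+1}}(\phi_t-1)^2dt$. For $0\le k<n$ and $r\ge2$,
\begin{enumerate}[(i)]
\item $\|e_k\|_r\le C(r)h/j_k$ and $\E e_k\le h/(6j_k)+Chj_k^{-3/2}$,
\item $\|\tau_{k+1}-\tau_k\|_r\le C(r)h$ and $\|\tau_k-t_k\|_r\le C(r)h\sqrt{j_k}$,
\item $\|D\|_r+\|B^n_T-B_T\|_r\le C(r)\sqrt m\,\delta_n$.
\end{enumerate}
\end{prop}

\begin{proof}
The construction restarts at each deadline. For (i) and (ii) it is thus enough to treat a single block, so we take $\Pi=\{T\}$ and any $n\ge1$. Write $j=n-k$. By \eqref{speed},
\begin{align}\label{logtime}
T-\theta_{k+1}=(T-\tau_k)e^{-\zeta_{k+1}/j}.
\end{align}
Consequently, for $k<n$,
\[
A_k:=\log\frac{T-t_k}{T-\tau_k}=\sum_{l=j+1}^n\frac{\zeta_{n-l+1}-1}l+\Big(\sum_{l=j+1}^n\frac1l-\log\frac nj\Big).
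\]
The bracket lies in $[-1/j,0]$, and $\sum_{l>j}l^{-2}\le1/j$. By Lemma \ref{lem-basic}(ii) the $\zeta_i$ are independent copies of $\zeta$. For $x\ge0$ we have $\E e^{-x(\zeta-1)}\le e^x(1-x+\frac56x^2)\le e^{x^2}$. These facts and BDG give
\begin{align}\label{A}
\E A_k^2\le\frac2{3j}+\frac1{j^2},\qquad \|A_k\|_r\le\frac{C(r)}{\sqrt j},\qquad \E e^{-rA_k}\le e^{(r+r^2)/j}.
\end{align}
In particular $\|e^{A_k^-}\|_r\le C(r)$, where $A_k^-$ is the negative part.

On $(\tau_k,\theta_{k+1}]$ the number $a:=\log\phi_t^2$ lies in $[A_k,A_k+\zeta_{k+1}/j]$, and
\[
(\phi_t-1)^2=\phi_t^2(1-e^{-a/2})^2\le\tfrac14\phi_t^2a^2e^{a^-}.
\]
Integrating, we obtain
\begin{align}\label{ek}
\int_{\tau_k}^{\theta_{k+1}}(\phi_t-1)^2dt\le\frac h4\,\zeta_{k+1}\Big(|A_k|+\frac{\zeta_{k+1}}j\Big)^2e^{A_k^-}.
\end{align}
By \eqref{A}, the $L_r$-norm of the right-hand side is at most $C(r)h/j$. For its mean we use $e^{A_k^-}\le1+|A_k|e^{A_k^-}$ and the independence of $\zeta_{k+1}$ and $A_k$. The mean is then at most
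\[
\frac h4\big(\E A_k^2+Cj^{-3/2}\big)\le\frac h{6j}+Chj^{-3/2}.
\]
For $j\ge2$ the left-hand side of \eqref{ek} is $e_k$. For $j=1$ we must add $T-\theta_n\le T-\tau_{n-1}=he^{-A_{n-1}}$, which is $O(h)$ in every $L_r$. This proves (i), and also the first bound in (ii) for $j=1$.

For $j\ge2$, \eqref{logtime} gives $\tau_{k+1}-\tau_k\le(T-\tau_k)\zeta_{k+1}/j=he^{-A_k}\zeta_{k+1}$. For all $j$ we have $|\tau_k-t_k|=jh|e^{-A_k}-1|\le jh|A_k|e^{A_k^-}$. So (ii) follows from \eqref{A}.

Finally, for general $\Pi$ we have $D^2=\sum_ke_k$ and $\sum_k1/j_k\le m(1+\log n)$. Thus (iii) follows from (i) and BDG.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-emb}]
Since $\E|B^n_T-B_T|^2=\sum_k\E e_k$, part (ii) follows from Proposition \ref{prop-emb}.

For (i), consider any embedding. Define $v_0:=0$ and $\sqrt{v_{j+1}}:=\E\sqrt{v_j+\zeta}$. We show by backward induction that
\begin{align}\label{DP}
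\E\Big[\int_{\tau_k}^T\phi_t\,dt\ \Big|\ \cF_{\tau_k}\Big]\le\sqrt{hv_{n-k}(T-\tau_k)} .
\end{align}
This is clear for $k=n$. If it holds for $k+1$, two applications of the Cauchy--Schwarz inequality give
\begin{align*}
\E\Big[\int_{\tau_k}^T\phi_t\,dt\ \Big|\ \cF_{\tau_{k+1}}\Big]
&\le\sqrt{h\zeta_{k+1}(\tau_{k+1}-\tau_k)}+\sqrt{hv_{n-k-1}(T-\tau_{k+1})}\\
&\le\sqrt{h(T-\tau_k)}\sqrt{\zeta_{k+1}+v_{n-k-1}} .
\end{align*}
Conditioning on $\cF_{\tau_k}$ and using Lemma \ref{lem-basic}(ii), we get \eqref{DP}. The case $k=0$ and the inequality $2(1-x)\ge1-x^2$ yield
\[
\E|B^n_T-B_T|^2=2T-2\E\int_0^T\phi_t\,dt\ge2T\big(1-\sqrt{v_n/n}\big)\ge h(n-v_n).
\]

It remains to estimate $n-v_n$. We have $v_{j+1}=v_j+1-\Var\sqrt{v_j+\zeta}$, so $v_j\le j$. Let $\zeta'$ be an independent copy of $\zeta$. For $j\ge1$,
\[
\Var\sqrt{v_j+\zeta}=\frac12\,\E\frac{(\zeta-\zeta')^2}{(\sqrt{v_j+\zeta}+\sqrt{v_j+\zeta'})^2}
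\ge\frac12\,\E\frac{(\zeta-\zeta')^2}{4j+2\zeta+2\zeta'}\ge\frac1{6j}-\frac C{j^2},
\]
because $\E(\zeta-\zeta')^2=4/3$. Summing over $j<n$ gives $n-v_n\ge\frac16\log n-C$.
\end{proof}

\subsection{The forward scheme}

\begin{prop}\label{prop-forward}
Let $b$ and $\sigma$ be Lipschitz. Consider the embedding \eqref{deadline} with $m$ deadlines, and let $\Xi$ be given by \eqref{Xi}. For every $r\ge2$,
\[
\|\Xi\|_r+\big\|\max_k|\tau_k-t_k|\big\|_r\le C\sqrt m\,\delta_n ,
\]
where $C$ depends only on $r,T,x_0,b$ and $\sigma$.
\end{prop}

\begin{proof}
The bound for the times is the special case $b=1$, $\sigma=0$, $x_0=0$ of the bound for $\Xi$. Put $X^*:=1+\sup_t|X_t|$, which has moments of all orders, and $\bar X_t:=X_{\tau_{k(t)}}$. Define
\[
J_t:=\int_0^t\big(b(X_s)-\phi_s^2b(\bar X_s)\big)\,ds+\int_0^t\big(\sigma(X_s)-\phi_s\sigma(\bar X_s)-2\phi_sU_sb(\bar X_s)\big)\,dB_s .
\]
By It\^o's formula for $U^2$, we have on $(\tau_k,\tau_{k+1}]$
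\begin{align}\label{X-step}
X_t=X_{\tau_k}+b(X_{\tau_k})U_t^2+\sigma(X_{\tau_k})U_t+J_t-J_{\tau_k}.
\end{align}

We first estimate $J$. By BDG and Proposition \ref{prop-emb}(ii), for every $r'\ge2$,
\[
\Big\|\sup_{\tau_k\le t\le\tau_{k+1}}|X_t-X_{\tau_k}|\Big\|_{r'}\le C\big\|X^*\sqrt{\tau_{k+1}-\tau_k}\big\|_{r'}\le C\sqrt h .
\]
Hence each of the $n$ intervals contributes $O(h^2)$ in $L_r$ to $Q^2:=\int_0^T|X_t-\bar X_t|^2dt$, and so $\|Q\|_r\le C\sqrt h$. Using BDG, \eqref{phi2}, $|U|\le\sqrt h$ and Proposition \ref{prop-emb}(iii), we obtain
\[
\|J\|_{S_r}\le C\big\|Q+X^*(1+\sqrt\Theta)(D+\sqrt h)\big\|_r\le C\sqrt m\,\delta_n .
\]

Next we take $t=\tau_{k+1}$ in \eqref{X-step}. It shows that $\Delta_k:=X^n_k-X_{\tau_k}$ satisfies
\[
\Delta_k=\sum_{i<k}\Big(h\big(b(X^n_i)-b(X_{\tau_i})\big)+\sqrt h\big(\sigma(X^n_i)-\sigma(X_{\tau_i})\big)\ep_{i+1}\Big)-J_{\tau_k}.
\]
By BDG in the filtration $(\cF_{\tau_k})$,
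\[
\Big\|\max_{i\le k}|\Delta_i|\Big\|_r^2\le C\|J\|_{S_r}^2+Ch\sum_{i<k}\|\Delta_i\|_r^2 .
\]
Gronwall's lemma gives $\|\max_k|\Delta_k|\|_r\le C\|J\|_{S_r}$. Finally, \eqref{X-step} implies $\sup_t|X_t-\bar X_t|\le C\sqrt h\,X^*+2\sup_t|J_t|$. Together these bounds control $\Xi$.
\end{proof}

\subsection{The uniform distance}

Theorem \ref{thm-rate} compares $X^n$ and $X$ up to a small time change. If no time change is allowed, embeddings reach the exponent $1/3$ and no more. The same exponent appears in the adapted Donsker theorem of \cite{BBPSZ}.

\begin{prop}\label{prop-unif}\hfill
\begin{enumerate}[(i)]
\item Let Assumption \ref{hypo2} hold, and let $p>1$ and $0<\gamma<1/3$. Define $\omega^u_p$ like $\omega_p$, with the uniform distance in place of $d$. There are embeddings such that $\Err_p\le C(\omega^u_p(n^{-\gamma})+n^{-\gamma})$ for sufficiently large $n$.
\item Every embedding satisfies $\max_k\|B^n_{t_k}-B_{t_k}\|_2\ge c\,n^{-1/3}$.
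\end{enumerate}
\end{prop}

\begin{proof}
Let $m:=\lceil n^{1/3}\rceil$.

(i) Use \eqref{deadline} with $m$ deadlines such that $j_k\le2n/m$. Proposition \ref{prop-emb}(ii) gives $\|\tau_k-t_k\|_r\le Cn^{-2/3}$. By BDG, $\sup_{t_k\le t\le t_{k+1}}|X_t-X_{\tau_k}|$ is then $O(n^{-1/3})$ in every $L_r$. Taking the maximum over $k$ costs a factor $n^{1/r}$. Together with Proposition \ref{prop-forward}, this shows that $\|X^n-X\|_\infty$ is $O(n^{-\gamma'})$ in every $L_r$, for every $\gamma'<1/3$. Now repeat the proof of Theorem \ref{thm-rate}, with this bound in place of \eqref{dist} and with $\sqrt m\,\delta_n$ in place of $\delta_n$.

(ii) Denote the maximum by $\mu$. By optional sampling, $\|B^n_{t_k}-B_{\tau_k}\|_2\le\|D\|_2\le\mu$. Hence $\E|\tau_k-t_k|=\|B_{\tau_k}-B_{t_k}\|_2^2\le4\mu^2$. For $k<k'$ we have
\[
h\sum_{k<i\le k'}(\zeta_i-1)=\int_{\tau_k}^{\tau_{k'}}(\phi_t^2-1)\,dt+(\tau_{k'}-t_{k'})-(\tau_k-t_k).
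\]
The mean absolute value of the left-hand side is at least $ch\sqrt{k'-k}$. We sum over $m$ disjoint blocks of $\lfloor n/m\rfloor$ steps and use \eqref{phi2}. This gives $cT\sqrt{m/n}\le2\sqrt T\mu+8m\mu^2$, which implies the claim.
\end{proof}

Part (ii) is a limitation of embeddings. We do not claim that the exponent $1/3$ is optimal for $|Y^n_0-Y_0|$.

\appendix
\section{Technical results and estimates}

\begin{lemme}\label{lem-cont}
Let $p>1$, and let $(y,z)\in S_p\times H_p$ satisfy $y_t=y_T+\int_t^T\psi_s\,ds-\int_t^Tz_s\,dB_s$. Assume that
\[
|\psi_t|\le L\beta_t^2|y_t|+L\beta_t|z_t|+\chi_t,\qquad \int_0^T\beta_t^2\,dt\le2T,
\]
where $\beta,\chi\ge0$ are progressively measurable. Then
\[
\|y\|_{S_p}+\|z\|_{H_p}\le C(T,L,p)\Big(\|y_T\|_p+\Big\|\int_0^T\chi_t\,dt\Big\|_p\Big).
\]
\end{lemme}

\begin{proof}
For stopping times $\tau\le\tau'\le T$ put
\[
N:=\Big\|\sup_{\tau\le t\le\tau'}|y_t|\Big\|_p+\Big\|\Big(\int_\tau^{\tau'}|z_t|^2dt\Big)^{1/2}\Big\|_p<\infty .
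\]
On $[\tau,\tau']$ we have $|y_t|\le\E[\,|y_{\tau'}|+\int_\tau^{\tau'}|\psi_s|\,ds\mid\cF_t]$. Moreover $\int_\tau^{\tau'}z\,dB=y_{\tau'}-y_\tau+\int_\tau^{\tau'}\psi\,ds$. Doob's inequality and BDG therefore give
\[
N\le c_p\Big(\|y_{\tau'}\|_p+\Big\|\int_\tau^{\tau'}|\psi_t|\,dt\Big\|_p\Big).
\]
Choose $\eta\in(0,1]$ with $c_pL\sqrt\eta\le1/2$. If $\int_\tau^{\tau'}\beta_t^2\,dt\le\eta$, the last norm is at most $L\sqrt\eta\,N+\|\int_0^T\chi_t\,dt\|_p$. Hence
\[
N\le2c_p\Big(\|y_{\tau'}\|_p+\Big\|\int_0^T\chi_t\,dt\Big\|_p\Big).
\]
The stopping times $\inf\{t:\int_0^t\beta_s^2ds\ge i\eta\}\wedge T$ divide $[0,T]$ into at most $2T/\eta+1$ such intervals. We conclude by backward iteration over these intervals.
\end{proof}

\begin{lemme}\label{lem-discrete}
Let Assumption \ref{hypo} hold. There are $n_0$ and $C$, depending only on $T,L,q$, such that for $n\ge n_0$,
\[
\Big\|\max_k|Y^n_k|\Big\|_q+\Big\|\Big(h\sum_k|Z^n_k|^2\Big)^{1/2}\Big\|_q\le CK .
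\]
\end{lemme}

\begin{proof}
For $i<j$ let $N$ be the left-hand side, with the maximum restricted to $i\le k\le j$ and the sum to $i\le k<j$. It is finite because $\cG_n$ is finite. As in the previous proof, Doob's inequality and BDG give
\[
N\le c_q\Big(\|Y^n_j\|_q+\Big\|h\sum_{i\le k<j}|F_k|\Big\|_q\Big).
\]
Choose $\eta\in(0,1]$ with $c_qL\sqrt\eta\le1/2$. If $t_j-t_i\le\eta$, the last norm is at most $K+L\sqrt\eta\,N$, so $N\le2c_q(\|Y^n_j\|_q+K)$. For $h\le\eta/2$ the grid can be divided into at most $2T/\eta+1$ such blocks. Backward iteration from $\|Y^n_n\|_q\le K$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Avi} R.~Avikainen. On irregular functionals of SDEs and the Euler scheme. \emph{Finance Stoch.} 13 (2009), 381--401.

\bibitem{BSV} P.~Bank, H.~M.~Soner and M.~Vo\ss. Hedging with temporary price impact. \emph{Math. Financ. Econ.} 11 (2017), 215--239.

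\bibitem{BBPSZ} D.~Bartl, M.~Beiglb\"ock, G.~Pammer, S.~Schrott and X.~Zhang. The Wasserstein space of stochastic processes in continuous time. Preprint, 2025.

\bibitem{Bass} R.~F.~Bass. Skorokhod imbedding via stochastic integrals. In \emph{S\'eminaire de Probabilit\'es XVII}, Lecture Notes in Math. 986, Springer, 1983, 221--224.

\bibitem{BR} R.~N.~Bhattacharya and R.~Ranga Rao. \emph{Normal Approximation and Asymptotic Expansions}. Wiley, 1976.

\bibitem{BT04} B.~Bouchard and N.~Touzi. Discrete-time approximation and Monte-Carlo simulation of backward stochastic differential equations. \emph{Stochastic Process. Appl.} 111 (2004), 175--206.

\bibitem{BDHPS} Ph.~Briand, B.~Delyon, Y.~Hu, E.~Pardoux and L.~Stoica. $L^p$ solutions of backward stochastic differential equations. \emph{Stochastic Process. Appl.} 108 (2003), 109--129.

\bibitem{BDM01} Ph.~Briand, B.~Delyon and J.~M\'emin. Donsker-type theorem for BSDEs. \emph{Electron. Comm. Probab.} 6 (2001), 1--14.

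\bibitem{BDM02} Ph.~Briand, B.~Delyon and J.~M\'emin. On the robustness of backward stochastic differential equations. \emph{Stochastic Process. Appl.} 97 (2002), 229--253.

\bibitem{BGGL} Ph.~Briand, C.~Geiss, S.~Geiss and C.~Labart. Donsker-type theorem for BSDEs: rate of convergence. \emph{Bernoulli} 27 (2021), 899--929. arXiv:1908.01188.

\bibitem{DGGLN} B.~Djehiche, H.~Geiss, S.~Geiss, C.~Labart and J.~Nyk\"anen. Convergence rate for random walk approximations of mean field BSDEs. arXiv:2409.14212.

\bibitem{EMZ} R.~Eldan, D.~Mikulincer and A.~Zhai. The CLT in high dimensions: quantitative bounds via martingale embedding. \emph{Ann. Probab.} 48 (2020), 2494--2524.

\bibitem{GGG} C.~Geiss, S.~Geiss and E.~Gobet. Generalized fractional smoothness and $L_p$-variation of BSDEs with non-Lipschitz terminal condition. \emph{Stochastic Process. Appl.} 122 (2012), 2078--2116.

\bibitem{GLL1} C.~Geiss, C.~Labart and A.~Luoto. Random walk approximation of BSDEs with H\"older continuous terminal condition. \emph{Bernoulli} 26 (2020), 159--190. arXiv:1806.07674.

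\bibitem{GLL2} C.~Geiss, C.~Labart and A.~Luoto. Mean square rate of convergence for random walk approximation of forward-backward SDEs. \emph{Adv. in Appl. Probab.} 52 (2020), 735--771. arXiv:1807.05889.

\bibitem{GM10} E.~Gobet and A.~Makhlouf. $L_2$-time regularity of BSDEs with irregular terminal functions. \emph{Stochastic Process. Appl.} 120 (2010), 1105--1132.

\bibitem{Kiefer} J.~Kiefer. On the deviations in the Skorokhod--Strassen approximation scheme. \emph{Z. Wahrsch. Verw. Gebiete} 13 (1969), 321--332.

\bibitem{Kifer} Yu.~Kifer. Error estimates for binomial approximations of game options. \emph{Ann. Appl. Probab.} 16 (2006), 984--1033.

\bibitem{KMT} J.~Koml\'os, P.~Major and G.~Tusn\'ady. An approximation of partial sums of independent RV's, and the sample DF.~I. \emph{Z. Wahrsch. Verw. Gebiete} 32 (1975), 111--131.

\bibitem{RY} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}. Third edition, Springer, 1999.

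\bibitem{Toldo} S.~Toldo. Stability of solutions of BSDEs with random terminal time. \emph{ESAIM Probab. Stat.} 10 (2006), 141--163.

\bibitem{Z04} J.~Zhang. A numerical scheme for BSDEs. \emph{Ann. Appl. Probab.} 14 (2004), 459--488.

\end{thebibliography}

\end{document}
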